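# CAUSTICS AND BIFURCATION OF THE OPTIMAL PATH IN SYSTEMS DRIVEN BY COLORED NOISE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escape from a potential well under weak noise is controlled by a Hamiltonian dynamics. Caustics and bifurcations of its paths have been found in particular models and are believed to be general. We determine exactly when they can occur for a particle of any mass in a double well, with a rational noise spectrum and a rational friction function. If the fluctuation-dissipation relation holds, no double well has a caustic and the optimal escape path is unique. If it fails, however slightly, caustics occur for an open and dense set of double wells. Moreover, an arbitrarily small change of the force near the top of any barrier then produces at least any prescribed number of distinct, globally optimal escape paths. For ordinary friction, white noise is therefore the only exception.

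## 1 Introduction

A bistable system driven by weak noise makes its transitions along paths which minimize an action. For colored noise this description was developed in [1,2]. Einchcomb and McKane [3] put it into Hamiltonian form and solved the equations numerically for a quartic potential and two kinds of noise. For quasi-monochromatic noise they confirmed a bifurcation of the optimal path found earlier [4]. From these examples they inferred that only the simplest processes should be free of caustics, focusing and bifurcation.

A similar expectation goes back to Graham and Tél [5], who argued that a smooth nonequilibrium potential is exceptional. For white noise in two dimensions, the geometry of the singularities was described in [6], and symmetry-breaking bifurcations of the escape path in [7]. Thresholds and criteria for caustics were studied in [8,9]. For exponentially correlated noise the quasipotential becomes singular at large correlation times [10], and finite-time paths can spiral around a shoulder of the potential [11]. Numerical methods have also advanced [12]. To our knowledge, none of this work decides for which noises caustics and competing escape paths occur. In this paper we answer that question.

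We consider the process

$$m\ddot x+\zeta(d/dt)\,\dot x+V'(x)=\xi(t),\qquad m\ge0. \tag{1}$$

The friction $\zeta(s)$ is a real rational function, finite at infinity, with poles in $\mathrm{Re}\,s<0$ and with $\mathrm{Re}\,\zeta(i\omega)\ge\alpha>0$. The noise is stationary and Gaussian with spectrum $2D\Phi(\omega)$, where $\Phi$ is bounded and rational and $\Phi(0)>0$. All the models of [3] are included, with $\zeta=1$. The fluctuation-dissipation relation is

$$\Phi(\omega)=\theta\,\mathrm{Re}\,\zeta(i\omega)\quad\text{for some constant }\theta. \tag{2}$$

A *double well* is a smooth potential, tending to infinity at both ends, with exactly three critical points $a<x_b<a'$, all nondegenerate. An *optimal escape path* is a global minimizer of the action among infinite-time paths from $a$ to $x_b$. Paths differing by a time shift are identified. We shall prove the following.

1. If (2) holds, every double well has exactly one optimal escape path and no caustics.
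2. If (2) fails, the double wells with caustics contain an open and dense set, in the topology of $C^2$ convergence on bounded intervals.
3. If (2) fails, then for every double well $V$, every integer $N$ and every $\eta>0$ there is a double well $\tilde V$ with at least $N$ optimal escape paths, such that $|\tilde V'-V'|<\eta$ everywhere and $\tilde V'=V'$ for $|x-x_b|>\eta$.

The first statement is essentially the known time-reversal property of thermal fluctuations, treated for delayed friction by Dykman and Schwartz [13]. The other two are the new results. They need no symmetry and no small or large parameter in the noise.

Section 2 sets up the Hamiltonian and treats the equilibrium case. Caustics are constructed in section 3. Section 4 studies optimal paths where the force is constant, and section 5 uses this to prove the third statement. Section 6 concludes.

## 2 Hamiltonian Formalism

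We first write (1) as a Markov process, using standard linear systems theory [14]. Factorize $\Phi(\omega)=|g(i\omega)|^2$, where $g$ is real, rational and of least degree, with poles in $\mathrm{Re}\,s<0$ and zeros in $\mathrm{Re}\,s\ge0$. Then $\xi=g(d/dt)u$ with $u$ white. A realization has weight $e^{-S/D}$, where

$$S[u]=\tfrac14\|u\|^2 .$$

Throughout, $\|\cdot\|$ is the $L^2$ norm over the time interval under discussion. We write $F=V'$ and call it the slope.

Let $Q$ be the least common denominator of $\zeta$ and $g$. Put $Z=ms+\zeta$, $P=sZQ$, $R=gQ$ and $n=\deg P$. In observer canonical form (1) becomes

$$\dot z=Az-bF(x)+\sigma u,\qquad x=c\cdot z,\qquad z\in\mathbb R^n, \tag{3}$$

with $(c,A)$ observable. The response functions $M(t)=c\cdot e^{At}b$ and $J(t)=c\cdot e^{At}\sigma$ have Laplace transforms $Q/P$ and $R/P$. As $t\downarrow0$,

$$M(t)\sim t/m\quad(m>0),\qquad M(t)\to1/\zeta(\infty)>0\quad(m=0). \tag{4}$$

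Where $F'=k$, the linearized drift is $A_k=A-kbc^T$, and its eigenvalues are the roots of $P+kQ=Q(sZ+k)$. Since $\mathrm{Re}\,Z>0$ in the closed right half-plane, they are all stable for $k>0$. For $k=0$ there is a simple root at zero and the rest are stable. No root is imaginary when $k\ne0$, so by continuity exactly one is unstable for $k<0$.

The pair $(A_k,\sigma)$ is controllable when $P+kQ$ and $R$ are coprime. A root of $R$ is either a zero of $g$ or a point where $Q=0\ne P$. Controllability therefore holds for all $k\ge0$ and all but finitely many $k<0$. We call a double well *regular* if it holds at $k=F'(x_b)$.

Let $Ae=0$ with $c\cdot e=1$, and write $z=ye+w$ with $w$ in the stable subspace of $A$. Then

$$\dot y=-\mu F+\beta u,\qquad \dot w=Bw-b'F+\sigma'u,\qquad x=y+c\cdot w, \tag{5}$$

where $B$ is stable, $\mu=1/\zeta(0)$ and $\beta=g(0)/\zeta(0)\neq0$. We call $ye$ the *rest state* at $y$. The equilibria are the rest states at zeros of $F$. A *terrace* is a maximal interval of positive length on which $F=0$. A trajectory is *free* if $u=0$.

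Three elementary facts will be used repeatedly. The first is the energy inequality

$$V(x(t))-V(x(t_0))+\tfrac\alpha2\|\dot x\|^2\le C_0\big(|w(t_0)|^2+S[u]\big) \tag{6}$$

on $[t_0,t]$, with $C_0$ independent of $V$. By linearity, $x$ satisfies (1) with the convolutions started at $t_0$ and an extra force of $L^2$ norm $O(|w(t_0)|)$. Also $m\dot x(t_0)=O(|w(t_0)|)$. Multiply by $\dot x$ and integrate. By causality and Plancherel's theorem the friction contributes at least $\alpha\|\dot x\|^2$, and the Cauchy–Schwarz inequality gives (6).

Trajectories with bounded states and action are equicontinuous. "Passing to the limit" will mean taking a subsequence along which $z$ converges locally uniformly and $u$ weakly. The norms of $u$ and $\dot x$ can only decrease in the limit.

The second fact is *settling*. Suppose that $\|u\|+\|\dot x\|\to0$ on a sequence of unit time intervals, with bounded states and locally uniformly convergent slopes. The limit has $x$ and $F(x)$ constant, so (5) and observability show that it is an equilibrium. Hence a bounded trajectory with $u,\dot x\in L^2$ approaches a connected set of equilibria as $t\to\pm\infty$. If the slope is constant outside a bounded interval, it is enough that $w$ be bounded.

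The third fact is *steering*. Near an equilibrium with controllable linearization, two states within distance $\eta$ of it can be joined in unit time with $\|u\|=O(\eta)$, by the inverse function theorem. If $F$ is changed by $\eta'$ in $C^1$, the bound becomes $O(\eta+\eta')$. Any two rest states of one terrace can be joined with arbitrarily small action, since $j$ equal steps cost $O(1/j)$.

The Hamiltonian is

$$H(z,p)=p\cdot\big(Az-bF(x)\big)+(\sigma\cdot p)^2 ,$$

and Hamilton's equations consist of (3) together with

$$u=2\sigma\cdot p,\qquad \dot p=-A^Tp+(b\cdot p)F'(x)\,c. \tag{7}$$

For the models of [3], the point transformation $z\mapsto(x,\dot x,\dots,x^{(n-1)})$ gives the Hamiltonians used there. The extremals leaving the left well form the $n$-dimensional unstable manifold $\Lambda$ of $(ae,0)$. A *caustic* occurs where the projection of $\Lambda$ onto $z$ has a singular derivative, that is, where neighboring extremals focus.

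Consider first the harmonic well $F=kx$. Let $\Sigma>0$ solve $A_k\Sigma+\Sigma A_k^T+\sigma\sigma^T=0$. Then $\Lambda$ is the plane $z=2\Sigma p$, and on it

$$x=2p\cdot\Sigma c,\qquad \dot x=-2p\cdot A_k\Sigma c,\qquad \ddot x=2p\cdot A_k^2\Sigma c. \tag{8}$$

The response $c\cdot e^{A_kt}b$, $t>0$, has Fourier transform $\chi=1/(i\omega Z(i\omega)+k)$. The correlation function $\rho(t)=c\cdot e^{A_k|t|}\Sigma c$ has transform $\Phi|\chi|^2$. By observability, the relation

$$-2A_k\Sigma c=\theta b \tag{9}$$

says that $-2\dot\rho$ is $\theta$ times the odd extension of the response. Since $\chi-\bar\chi=-2i\omega|\chi|^2\mathrm{Re}\,\zeta$, it is equivalent to (2).

Now assume (2), and take any double well, with $a=0$, $V(0)=0$ and $k=F'(0)$. Put

$$W(z)=\tfrac14z\cdot\Sigma^{-1}z+\theta^{-1}\big(V(x)-\tfrac12kx^2\big).$$

Equation (9) and the equation for $\Sigma$ give $2\Sigma A_k^Tc+2(c\cdot\sigma)\sigma=\theta b$ and $(c\cdot\sigma)^2=\theta\,c\cdot b$. These cancel the terms of $H(z,\nabla W)$ which are linear and quadratic in $F-kx$, so $H(z,\nabla W)=0$. The graph of $\nabla W$ is thus invariant, and at the origin it is tangent to the unstable subspace. It therefore contains $\Lambda$, and there are no caustics.

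For a path from $a$ to $x_b$, let $\tilde\xi=\xi-2(\mathrm{Re}\,\zeta)\dot x$, where $\mathrm{Re}\,\zeta$ acts as a Fourier multiplier. Expanding the square gives

$$S=\tfrac14\|\Phi^{-1/2}\xi\|^2=\tfrac14\|\Phi^{-1/2}\tilde\xi\|^2+\frac{V(x_b)-V(a)}{\theta}.$$

The condition $\tilde\xi=0$ says that $x(-t)$ is a free trajectory from $x_b$ to $a$. The unstable manifold of $x_be$ has two branches, which by observability leave on opposite sides of $x_b$. By (6) neither recrosses, so exactly one ends at $a$. This proves the first statement.

From now on we assume that (2) fails. In particular $n\ge2$, since $n=1$ makes both $\zeta$ and $g$ constant.

## 3 Caustics

In equilibrium, (8) and (9) show that $b\cdot p$ vanishes wherever the particle turns round. Out of equilibrium it does not, and we shall see that a small ripple in the potential at a turning point then acts as a strong lens.

By a change which is small in $C^2$ we make $V$ exactly harmonic near $a=0$, with a generic curvature $k$. The vector $\Sigma c$ is then not an eigenvector of $A_k$. Indeed, if it were, $\rho$ would be a single exponential, and its transform $|R/(P+kQ)|^2$ would have two poles instead of $2n$. For all but finitely many $k$, such a cancellation requires a common root $s$ of $P$ and $Q$ with $R(-s)=0$. Then $s$ is a pole of $g$ and $-s$ a zero, contrary to the minimality of $g$.

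Since (9) also fails for every $\theta$, none of the linear forms $x$, $\ddot x$, $b\cdot p$ on the plane $z=2\Sigma p$ is proportional to $\dot x$. The orbits which meet $\{\dot x=\ddot x=0\}$ or $\{\dot x=b\cdot p=0\}$ fill a set of measure zero. Choose a small orbit outside this set which at some instant has $x>0>\dot x$. Let $x_0$ be its maximum up to that instant, and put $t=0$ where the maximum is first attained. Then

$$\dot x(0)=0,\qquad \ddot x(0)<0,\qquad b\cdot p(0)\ne0,$$

and for a small $t_1>0$ we have $x(t)<x_0$ at all other times $t\le t_1$.

Add to $F$ the ripple $\eta^{3/2}\psi((x-x_0)/\eta)$, where $\psi$ is smooth with compact support. This changes $V$ by $O(\eta^{1/2})$ in $C^2$. The orbit meets the ripple only when $|t|=O(\eta^{1/2})$. During this time (7) and (3) change $p$ by $O(\eta)$ and $z$ by $O(\eta^{3/2})$, which is negligible compared with the width of the ripple. Hence $(b\cdot p)F''(x(t))$ is bounded in $L^1$ and tends to $-K\delta(t)$, where

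$$K=-\,b\cdot p(0)\int_{-\infty}^{\infty}\psi''\big(\tfrac12\ddot x(0)v^2\big)\,dv .$$

We can give $K$ any value by the choice of $\psi$.

The linearization of (7) contains the term $(b\cdot p)F''cc^T\delta z$. In the limit $\eta\to0$, a tangent vector to $\Lambda$ therefore leaves the ripple with

$$\delta p(0^+)=\big(\tfrac12\Sigma^{-1}-Kcc^T\big)\delta z(0).$$

Afterwards $\delta p$ evolves by $e^{-A_k^Tt}$ and $\delta z-2\Sigma\,\delta p$ evolves by $e^{A_kt}$. With $E=e^{A_kt_1}$ and $U(z)=z\cdot\Sigma^{-1}z$, the formula for a rank-one change of a determinant gives

$$\det\frac{\partial z(t_1)}{\partial z(0)}\longrightarrow\frac{1-2K\,[\,U(\Sigma c)-U(E\Sigma c)\,]}{\det E}. \tag{10}$$

Along $\dot z=A_kz$ we have $\dot U=-(\sigma\cdot\Sigma^{-1}z)^2$. Since $U$ is analytic in time and tends to zero, the square bracket is positive. For large $K$ and small $\eta$ the Jacobian is thus negative at $t_1$. It is positive before the ripple, so it vanishes in between. This proves density.

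It remains to show that each potential $V$ just constructed has a $C^2$ neighborhood of potentials with caustics. Suppose instead that double wells $V_j\to V$ have none, and translate their left minima to the origin. Take a small ellipsoid $\mathcal E$ whose quadratic form strictly increases along the linear flow on $\Lambda$.

On a backward orbit for $V_j$ whose projection stays in $\mathcal E$, both $F_j'(x)$ and $F_j(x)/x$ are $k+o(1)$. Hamilton's equations are then linear with almost constant coefficients, and integration from $-\infty$ gives $z=2(\Sigma+o(1))p$. These orbits therefore leave the origin at a uniform exponential rate and cross $\partial\mathcal E$ outwards. They form a compact piece of $\Lambda_j$, with boundary over $\partial\mathcal E$ and one point over the origin. In the absence of caustics its projection is a covering of $\mathcal E$. The piece is thus a graph, and it converges uniformly to $p=\frac12\Sigma^{-1}z$.

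Now follow these graphs for a fixed time and project onto $z$. The resulting maps have positive Jacobian, since there are no caustics. Their locally uniform limit has negative Jacobian at some point, by (10). This contradicts the stability of the Brouwer degree, and the second statement is proved.

## 4 Terraces and ramps

The third statement concerns global minimizers, so we must control every competing path. In this section we establish five properties for that purpose.

Suppose that a path minimizes the action, with its duration free, and consider a stretch on which the slope is constant. There the system is linear and controllable. The maximum principle [15] therefore gives (7), with $H=0$. If the end point is only required to lie on a plane $x=\text{const}$, it also makes $p$ parallel to $c$ at that point.

**(A)** *A solution of Hamilton's equations with $H=0$, on a constant slope $\epsilon\ge0$ and over an interval $[t_1,t_2]$ of length $T$, satisfies*

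$$|x(t_2)-x(t_1)|\le C_1\big(\epsilon T+\|u\|+\|\dot x\|\big), \tag{11}$$

*where $C_1$ depends only on $m$, $\zeta$ and $g$.*

For $T\le1$ this is the Cauchy–Schwarz inequality. Let $T\ge1$ and $I=\epsilon+\|u\|+\|\dot x\|$. In the coordinates (5), $p_y$ is constant and $p_w(t)=e^{B^T(t_2-t)}p_w(t_2)$. Controllability on the last unit interval gives $|p(t_2)|\le CI$. Observability on the first gives $|w(t_1)|\le CI$, and hence $|w|\le CI$ throughout. Evaluating $H=0$ at $t_1$, we find for some $\nu>0$ that

$$|\beta^2p_y^2-\mu\epsilon p_y|\le CI^2e^{-\nu T}. \tag{12}$$

Thus $|p_y|\le C(\epsilon+Ie^{-\nu T/2})$. Integrating $\dot y=-\mu\epsilon+2\beta^2p_y+2\beta\sigma'\cdot p_w$ gives (11).

**(B)** *Let $y$ be a point of a bounded terrace other than its left end $l$. A free trajectory starting close enough to $ye$ never reaches $l$. If the terrace is followed by a positive slope, the trajectory settles on the terrace.*

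If it reached $l$, then by (6) it would do so with $\|\dot x\|$ arbitrarily small. Its last passage from $(l+y)/2$ to $l$ solves Hamilton's equations with $p=0$, and this contradicts (11). Inequality (6) also stops it from climbing a slope on the right.

For $u\in L^2(\mathbb R)$, let $z_u$ be the unique trajectory which tends to $ae$ as $t\to-\infty$. Call $u$ *escaping* if $z_u$ does not tend to $ae$ as $t\to+\infty$, and let $S^*(F)$ be the infimum of the action of escaping $u$. Arrival at $a'$ is unaffected by small changes of the noise in $L^2$. Since the functions $g(d/dt)u$ are dense in $L^2$, it follows that $S^*<\infty$. Besides regular double wells we shall need *flat-topped* ones, in which the maximum is widened into a terrace.

**(C)** *Let $F_j$ and $F$ belong to regular or flat-topped double wells with the same minima. Suppose that $F_j\to F$ locally uniformly, and in $C^1$ near the minima. If $u_j$ is escaping for $F_j$ and $S[u_j]-S^*(F_j)\to0$, then after time shifts a subsequence converges in $L^2$ to a minimizer for $F$. A minimizer ends at $x_b$, or at the left end of a flat top. If all the wells are regular and the $u_j$ are minimizers, the paths converge uniformly.*

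An escaping path settles at $a'$ or at the top. In the second case it can be steered, with arbitrarily little extra action, to a rest state just to the right of the top. From there it relaxes to $a'$, by (6). The same $u$ then leads to $a'$ for large $j$, so $\limsup S^*(F_j)\le S^*(F)$.

The trajectories $z_j$ are bounded, by (6) and (5). Put $t=0$ at the first exit of $z_j$ from a small ball about $ae$, and pass to the limit. The limit is $z_u$ for some $u\ne0$. If it returned to $ae$, we could discard a long initial part of $z_j$ and steer directly from $ae$ to the end of that part. This would save almost $S[u]$, which is impossible. So $u$ is escaping, and

$$S^*(F)\le S[u]\le\liminf S[u_j]\le\limsup S[u_j]\le S^*(F).$$

Hence $u$ is a minimizer and the convergence is strong.

A minimizer cannot end at $a'$, since we could then multiply $u$ by a factor slightly less than one. Nor can it accumulate at a point of a flat top other than the left end. If it did, we could switch $u$ off near that point, reduce it by such a factor, and apply (B).

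Finally, in the regular case, apply (6) on $[t_0,\infty)$ with $t_0$ large. It makes $\|\dot x_j\|$ small there, so settling keeps $z_j$ near the top. For large negative times $|z_j-ae|$ is bounded by a multiple of the norm of the tail of $u_j$. The convergence is therefore uniform, and (C) is proved.

In particular, a regular double well has optimal escape paths, and they minimize the action among all escaping $u$.

The failure of (2) enters through the next problem. Let $F_0$ be a smooth *ramp*, which vanishes for $x\le-\ell-1$, then increases strictly, and equals $1$ for $x\ge-\ell$. Let $S_e$ be the infimum of the action needed to reach $x=0$ from rest on its terrace.

An *ascent* is a trajectory on $(-\infty,0]$ with $x\le0=x(0)$, with $w$ bounded, and with $u,\dot x\in L^2$. By settling and steering its action is at least $S_e$, and we call it optimal if equality holds. Optimal ascents exist: stop a minimizing sequence at its first arrival at $0$, extend it backwards by rest, and pass to the limit. On its last stretch in $x>-\ell$, an optimal ascent obeys (7), so $x(t)$ is analytic there. It is not constant, and hence $x<0$ just before $t=0$.

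**(D)** *If $\ell$ is large, no optimal ascent ends at the rest state $z=0$.*

Suppose that some do, for a sequence $\ell\to\infty$. The constant noise $u=2\mu/\beta$ gives $\dot y\ge\mu$, so $S_e\le C\ell$. By (6) we have $\|\dot x\|^2\le C\ell$. The last stretch in $x>-\ell$ therefore lasts a time at least $\ell/C$. On it $p(0)=p_yc$, and so $u(-v)=2p_yJ(v)$.

By (12), a subsequence of $p_y$ tends to $0$ or to $\mu/\beta^2$. At the start of the stretch $w=O(\ell^{1/2})$, and this value is forgotten exponentially. If $p_y\to0$, then (5) gives $x(-1)\to\mu>0$, which is excluded. So in the limit $p_y=\mu/\beta^2$, and the condition $w(0)=0$ reads

$$\int_0^\infty e^{Bv}\big(2p_yJ(v)\,\sigma'-b'\big)\,dv=0 .$$

Applying $c^TB^2e^{Bt}$ and integrating by parts, we obtain

$$\dot M(t)=2p_y\Big[J(0)\dot J(t)+\int_0^\infty\dot J(t+v)\dot J(v)\,dv\Big],\qquad t>0 .$$

This says that the even measures with Fourier transforms $2\,\mathrm{Re}(1/Z)$ and $2p_y|g/Z|^2$ agree away from $t=0$. The transforms then differ by a constant, whose value at $\omega=0$ is $2\mu-2p_y\beta^2=0$. Hence $\mathrm{Re}\,\zeta=p_y\Phi$, which is (2). This contradiction proves (D).

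The last property lets us design paths using jumps in the slope, and smooth the jumps afterwards.

**(E)** *Suppose that the slope jumps down at $X$ and is locally constant on both sides. Let a trajectory have $x\le X$ for $t\le0$, with $x<X$ just before $0$, and $x>X$ for $0<t\le t_0$. If the jump is smoothed monotonically over $[X,X+\delta]$, the smoothed slope has a trajectory which agrees with the old one outside a short time interval. Its $u$ and $\dot x$ tend to the old ones in $L^2$ as $\delta\to0$.*

Fix $t_1$ so small that $M>0$ on $(0,2t_1]$ and that only the neighborhood of $X$ is visited for $|t|\le2t_1$. A change of $u$ of order $\eta$ on $[-2t_1,-t_1]$ shifts $z(-t_1)$ by $\eta e$. With tildes denoting the new path and slope,

$$\tilde x(t)-x(t)=\eta+\int_{-t_1}^tM(t-v)\big[F(x(v))-\tilde F(\tilde x(v))\big]\,dv. \tag{13}$$

Take $\eta=2\delta$. The bracket is nonnegative for $v<0$. For $v>0$ it vanishes as long as $\tilde x\ge X+\delta$. Hence $\tilde x\ge x+2\delta$ up to time $t_1$. The bracket also vanishes until $x+2\delta$ reaches $X$, so its support shrinks to a point. The states at $t_1$ thus differ by $o(1)$, and we remove the difference by controllability.

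## 5 Bifurcation of the optimal path

We now build a barrier with two steps separated by a terrace. When the terrace is short it will be cheapest to take both steps in one fluctuation. When it is long the particle will have to wait on it. Property (A) will forbid any continuous passage from one behavior to the other.

Fix $\ell$ as in (D). For an optimal ascent, $\Delta(t)=c\cdot e^{At}z(0)$ is the free continuation of the path on a level surface. It is analytic, and by (D) and observability it is not identically zero. There are therefore two cases. In the case of *overshoot*, some optimal ascent has $\Delta>0$ on an interval $(0,t_0]$. In the case of *recoil*, every optimal ascent has $\Delta<0$ for small $t>0$.

For positive constants $d,\kappa,\delta,\delta',f$, with $\delta<d/2$, and for $L\ge d$, define a smooth slope $G_L$ as follows.

- It equals $F_0$ for $x\le0$. The terrace of $F_0$ is the *lower terrace*.
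- It falls strictly from $1$ to $0$ on $[0,\delta]$.
- It vanishes on $[\delta,L]$, the *upper terrace*.
- It equals $\kappa\varphi((x-L)/d)$ on $[L,L+d]$. Here $\varphi$ is a fixed smooth step, with $0<\varphi\le1$ on $(0,1]$ and $\varphi=1$ near $1$.
- It falls from $\kappa$ to $-f$ on $[L+d,L+d+\delta']$, through a simple regular zero $x_L$, and equals $-f$ thereafter. The shape of this part does not depend on $L$.

By (6), reaching $L+d$ from rest on the upper terrace costs at least

$$\gamma=\frac{\kappa d}{C_0}\int_0^1\varphi(v)\,dv .$$

Put $C_2=C_1(2+\sqrt{2C_0/\alpha})$. Once $d$ has been chosen, fix $S_1>0$ with

$$C_2\sqrt{S_1}<d/2,\qquad S_1<\ell/C_0. \tag{14}$$

We always take $\kappa\le1$ so small that $L+d$ can be reached from rest at $L$ with action less than $S_1$, without going to the left of $L-d/2$. This is possible by steering past $L+d$ at $\kappa=0$ and using continuity. For $L=d$, let $S_c$ be the infimum of the action needed to reach $x=2d$ from rest on the lower terrace.

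**(F)** *The constants $d,\kappa,\delta$ can be chosen with the following property. Take slopes which on $x\le2d$ are nonnegative and converge uniformly to $G_d$. Take trajectories which start on the lower terrace with $w\to0$, and whose final states tend to a rest state of the upper terrace. Then their actions satisfy $\liminf S\ge S_c-\gamma/2$.*

We may assume that the actions are bounded. Limits of trajectories will be extended backwards by rest when necessary.

It is enough to treat trajectories confined to $x\le2d$. For the others, put $t=0$ at the first arrival at $2d$ and pass to the limit. If the limit comes from the lower terrace, its action is at least $S_c$. If it comes from the upper terrace, the trajectories approach rest there before reaching $2d$, and we may stop them at that point.

In the case of overshoot, choose $2d<\Delta(t_0)$. With $\delta=0$ and $\kappa$ small, the free continuation of the overshooting ascent reaches $2d$ without returning to $0$. Fix such a $\kappa$, which also fixes $\gamma$. By (E), $S_c<S_e+\gamma/2$ for small $\delta$. The trajectories in (F) must cross $x=0$, and their limit up to the first crossing is an ascent. So $\liminf S\ge S_e$, as required.

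In the case of recoil we claim that, for some $\eta>0$, no trajectory has all of the following properties.

- It stays in $x\le\eta$, on a slope with values in $[0,2]$ which is within $\eta$ of $F_0$ for $x\le0$.
- It starts on the lower terrace with $|w|\le\eta$, and ends with $x\ge0$ and $|z|\le\eta$.
- Its action is at most $S_e+\eta$.

Otherwise take such trajectories with $\eta\to0$, put $t=0$ at the first arrival at $x=0$, and pass to the limit. For $t\le0$ the limit is an optimal ascent, so the action spent after $t=0$ tends to zero. For $t>0$ the limit has $u=0$ and $x\le0$. It is driven by a weak limit of the slopes, which is nonnegative and equals $F_0(x)$ whenever $x<0$.

Suppose that the limit obeys the equation with slope $F_0$ up to a time $t_*$ at which $x=0$. The part before $t_*$ is then an optimal ascent. Using its function $\Delta$ and (4), we get $x(t_*+t)\le\Delta(t)<0$ for small $t>0$. The equation with slope $F_0$ therefore continues to hold beyond $t_*$, and so holds throughout.

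If the final times stay bounded, we have an optimal ascent ending at $z=0$, contrary to (D). If they do not, the limit settles on the lower terrace. The approximating trajectories must then climb the ramp again with vanishing action, contrary to (6). This proves the claim.

Now shift an optimal ascent by $2de$ shortly before its end. Since $G_d\le1$, equation (13) shows that the shifted path reaches $2d$. Hence $S_c\le S_e+O(d)$, uniformly in $\kappa$ and $\delta$. Choose $d$ so small that $S_c\le S_e+\eta$, $2d\le\eta$ and $d|e|<\eta$. The claim gives $\liminf S\ge S_c$, and (F) is proved.

We next choose $f$ and $\delta'$, so as to obtain three comparison paths which escape over the top:

1. one from rest at $L$, for every $L$, with action less than $S_1$;
2. one from rest on the lower terrace, for $L=d$, with action less than $S_c+\gamma/2$;
3. one from rest on the lower terrace, for all large $L$, with action less than a constant $S_2$ independent of $L$.

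The first two are already available up to their first arrival at $X=L+d$, say at $t=0$. Continue them freely with $\delta'=0$, so that

$$x(t)=c\cdot e^{At}z(0)+f\int_0^tM(v)\,dv .$$

The first term is at least $X-Ct$. If $m>0$, the velocity is continuous and nonnegative on arrival, and this term is at least $X-Ct^2$. By (4), a large $f$ therefore gives $x>X$ on a fixed interval $(0,t_0]$, and makes $\|\dot x\|$ as large as we please.

Choose $f$ so that $\frac\alpha2\|\dot x\|^2>C_0S$ for both paths, and then choose $\delta'$ by (E). By (6), their potential energy after $t_0$ stays below its initial value. They can never recross the top, whatever the slope further to the right. This remains true under small perturbations of the slope.

For the third path, apply $u=2\mu/\beta$ until $y$ is large compared with the bound on $|w|$ given by (5), and then switch $u$ off. If $L$ is large the particle settles on the upper terrace. Steer it to rest at $L$ and follow the first path. We fix a large length $L_+>d$ with

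$$L_+-\delta>C_2\sqrt{S_2}. \tag{15}$$

We now place a small copy of $G_L$ at the top of a given barrier. So that the construction can be repeated, we start from a smooth family of double-well slopes $F_\lambda$, $\lambda\in[0,1]^q$, with common critical points $a<0<a'$. A single potential is the case $q=0$. For $L\in[d,L_+]$ put

$$F_{\lambda,L}(x)=\chi_0(x)F_\lambda(x)+r\chi_1(x)\,G_L(x_L+x/r)+r\epsilon\,\chi_2(x). \tag{16}$$

The cutoffs are smooth, with values in $[0,1]$:

- $\chi_0$ vanishes exactly on $[-h,h]$ and equals $1$ outside $[-2h,2h]$;
- $\chi_1$ equals $1$ for $x\le h$ and vanishes for $x\ge2h$;
- $\chi_2$ equals $1$ on $[-h,-rd]$ and vanishes outside $[-2h,-rd/2]$.

We choose $h$, then $r$, then $\epsilon$ small. Each $F_{\lambda,L}$ belongs to a regular double well with critical points $a,0,a'$. It is uniformly close to $F_\lambda$, and equal to it outside $[-2h,2h]$. The last term of (16) tilts the two terraces slightly, but we keep their names.

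We first show that every optimal path enters the small copy almost from rest. Take any sequence of optimal paths with $r,\epsilon\to0$. Along a subsequence the slopes converge to a flat-topped slope $\chi_0F_\lambda$. By (C), the noises converge strongly to a minimizer whose path ends at $-he$. After a sufficiently late fixed time, $\|u\|$ is therefore as small as we please, and by (6) so is $\|\dot x\|$.

Consequently we can fix $r$ so that, for all small $\epsilon$ and all $\lambda$ and $L$, every optimal path has

$$C_1(\|u\|+\|\dot x\|)<h/8$$

between its last visit to $-h/2$ and its next visit to $-h/4$. By (11) this passage takes a time at least $h/(8C_1r\epsilon)$. By settling, it contains a time $t^0$ at which $w\to0$ as $\epsilon\to0$. After $t^0$ the path stays in $x\ge-h/2$.

We also take $r$ so small that the scaled ramp and comparison paths fit inside $(-h/4,h)$. Equation (3) is invariant under a common scaling of $z$, $u$ and the slope. From now on we use the coordinates and units of $G_L$, in which the tilt is $\epsilon$. All limits are as $\epsilon\to0$, along subsequences on which $\lambda$ and $L$ converge.

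Suppose that an optimal path is within $o(1)$ of rest on a terrace. We can steer it to the start of a comparison path on that terrace at cost $o(1)$. Its remaining action is thus at most $S'+o(1)$, where $S'$ is the action of the comparison path. Let

$$T=\int\phi(x(t))\,dt,$$

where $\phi$ is continuous, equal to $1$ on $[\delta,L]$, zero outside $(0,L+d)$, and linear in between. If the path afterwards crosses a length $l$ of the upper terrace, then (6) and (11) give

$$l\le C_1\epsilon T+C_2\sqrt{S'}+o(1). \tag{17}$$

Note also that if $T\to\infty$, settling provides a time $t^1$ at which the state approaches rest on the upper terrace. The action after $t^1$ lies between $\gamma-o(1)$ and $S_1+o(1)$.

*For $L=L_+$, the product $\epsilon T$ is bounded away from zero.* This follows from (15) and (17), using the third comparison path at time $t^0$.

*For $L=d$, the time $T$ is bounded.* Otherwise $t^1$ exists. It is later than $t^0$, since climbing the ramp after $t^0$ costs at least $\ell/C_0-o(1)$, and $\ell/C_0>S_1$. By (F), the action after $t^0$ is then at least $(S_c-\gamma/2)+\gamma-o(1)$. The second comparison path does better, which is a contradiction.

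*For $L\in[d,L_+]$, it is impossible that $T\to\infty$ while $\epsilon T\to0$.* We shall show that if $T\to\infty$, the paths approach the rest state $\delta e$ at the left end of the upper terrace. They must afterwards cross $[d/2,d]$, and (17) with the first comparison path then contradicts (14).

Let $\mathcal T$ be the set of rest states of the upper terrace. Put $t=0$ at the last time before $t^1$ at which the distance from $\mathcal T$ has a fixed small value. Pass to a limit $(z,u)$ on $(-\infty,t_\infty)$, where $t_\infty=\lim t^1\in(0,\infty]$. This limit approaches $\mathcal T$ as $t\to t_\infty$.

The noise $u$ is not identically zero. If it were, $z$ would be a nonstationary free trajectory, coming by (6) from an equilibrium higher than the upper terrace. This could only be the top or $a'$. The optimal paths could then have completed their escape from there at arbitrarily small cost, whereas they spend at least $\gamma-o(1)$ after $t^1$.

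Suppose that, as $t\to t_\infty$, $z$ accumulates at a point of $\mathcal T$ other than $\delta e$. Choose a finite interval $[t_2,t_3]$, with $t_3<t_\infty$, on which $u\not\equiv0$ and at whose end $z$ lies in the open neighborhood given by (B). Multiply $u$ on this interval by a factor slightly less than one, and switch it off afterwards. This saves a fixed amount of action, and the trajectory still settles on the terrace.

Use the same noise in the approximating paths, from $t_2$ until they are very close to $\mathcal T$. Then steer them to their old states at $t^1$ and continue as before. The steering costs less than was saved, which contradicts optimality. Hence $z\to\delta e$, as required.

These three conclusions show that, for a fixed small $\epsilon$, the quantity $T-\epsilon^{-1/2}$ never vanishes on an optimal path of the family (16). It is negative when $L=d$ and positive when $L=L_+$.

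It remains to count paths. For a family of regular double wells over a cube, let $\mathcal M$ be the set of pairs consisting of a parameter value and an optimal $u$. Measure the distance between noises in $L^2$, minimized over time shifts. By (C), $\mathcal M$ is compact. A *label* for a parameter is a continuous map $\mathcal M\to\{-1,+1\}$ which equals $-1$ when that parameter takes its least value and $+1$ when it takes its greatest.

By the uniform convergence in (C), $T$ is continuous on $\mathcal M$. The sign of $T-\epsilon^{-1/2}$ is therefore a label for $L$.

Labels survive perturbations of the kind allowed in (C). Indeed, every optimal pair of a nearby family is close to $\mathcal M$, and close to its part over the same face if the parameter lies on a face. The parts of $\mathcal M$ with different labels are a positive distance apart, so the labels are inherited. In particular, when $h,r,\epsilon$ are small, (16) inherits labels for the components of $\lambda$. Repeating the construction $N-1$ times, we obtain a family over an $(N-1)$-dimensional cube with a label for each parameter. All its members satisfy the bounds in the third statement.

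For each choice of the $N-1$ signs, take the set of parameter values at which some optimal path has those labels. These closed sets cover the cube, and none meets two opposite faces. Lebesgue's covering theorem [16] states that in any such finite cover of a $q$-dimensional cube, some point belongs to at least $q+1$ of the sets. At that point there are $N$ optimal escape paths with different labels. This proves the third statement.

Since labels are inherited, every nearby family of regular double wells with the same minima also contains such a point. In particular the potential can be taken to be a polynomial, with slope close to $V'$ on any given bounded interval. To see this, write $F_\lambda=(x-a)x(x-a')v_\lambda(x)^2$. Then replace $v_\lambda^2$ by the square of a polynomial approximation, in $C^1$ on a large interval, plus a small positive constant.

## 6 Conclusion

For the processes (1), three properties are equivalent: the fluctuation-dissipation relation, the absence of caustics in every double well, and the uniqueness of the optimal escape path in every double well. This turns the inference of [3] into a theorem and identifies its exceptions exactly. With ordinary friction, every colored noise in our class gives generic caustics and arbitrarily many competing escape paths. This includes overdamped motion with exponentially correlated noise of any positive correlation time. With delayed friction, colored noise is exceptional precisely when it is thermal.

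The two effects are general in different senses. Caustics occur on an open and dense set in $C^2$. Coexisting optimal paths occur on a dense set in $C^1$, and cannot be removed from suitable families by a small perturbation. We have not shown that they are dense in $C^2$, and our results do not decide what happens for one prescribed potential such as the quartic. Spectra which are not rational, or which vanish at zero frequency, also lie outside the present argument.
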